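\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propa}{Proposition}
\renewcommand{\thepropa}{A.\arabic{propa}}
\newtheorem{lema}[propa]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\PDG}{\mathbf{PDG}^{\mathrm{cont}}}
\newcommand{\PDGf}{\mathbf{PDG}^{\mathrm{fin}}}
\newcommand{\RGc}{\mathrm{R}\Gamma_{\!c}}
\newcommand{\RD}{\mathrm{R}}
\newcommand{\HF}{\mathrm{H}}
\newcommand{\KTh}{\mathrm{K}}
\newcommand{\Frob}{\mathfrak{F}}
\newcommand{\id}{\mathrm{id}}
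\newcommand{\ncL}{\mathcal{L}}
\newcommand{\hten}{\mathbin{\hat{\otimes}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The Main Conjecture and Bounded Ramification]{On the Noncommutative Iwasawa Main Conjecture for Coverings of Bounded Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Witte's noncommutative Iwasawa main conjecture for varieties over finite fields to all profinite coverings of bounded ramification, at all primes simultaneously. Away from the characteristic, we show that his theorem holds for no other covering.
\end{abstract}

\maketitle

\section{Introduction}

The main conjecture of Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV} has a counterpart for a separated scheme $X$ of finite type over a finite field $\FF$ of characteristic $p$. Witte \cite{W1} formulated and proved it for primes $\ell\neq p$. The case $\ell=p$ is due to Burns \cite{Burns} and Witte \cite{W2}. In these theorems the Galois group of the covering is finitely generated and has an open pro-$\ell$-subgroup. We replace this restriction on the group by a much weaker one on the ramification, and for $\ell\neq p$ we prove that the new condition is also necessary.

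We first describe a special case. Let $X$ be geometrically connected and let $G$ be \emph{any} quotient of its fundamental group through which the map to the Galois group $\Gamma$ of the $\Int_\ell$-extension of $\FF$ factors. Let $H$ be the kernel of $G\to\Gamma$, let $\gamma\in\Gamma$ be the image of the geometric Frobenius $\Frob$, and let $\sh{M}(G)$ be the smooth sheaf defined by $\Int_\ell[[G]]$.

The ring $\Int_\ell[[G]]$ is in general neither noetherian nor semilocal, so we localise categories, as in \cite[\S4]{W1}. A perfect complex of $\Int_\ell[[G]]$-modules is called \emph{$S$-torsion} if it is also perfect over $\Int_\ell[[H]]$. Let $\KTh_0(\Int_\ell[[G]],S)$ be the Grothendieck group of these complexes. Let $\KTh_1(\Int_\ell[[G]],S)$ be the first $\KTh$-group of all perfect complexes, the weak equivalences being the morphisms with $S$-torsion cone. There is a boundary map $d$ from the second group to the first, and every continuous $\Int_\ell$-representation $\rho$ of $G$ defines an evaluation map from $\KTh_1(\Int_\ell[[G]],S)$ to the units of the field of fractions of $\Int_\ell[[\Gamma]]$. For an $\ell$-adic Lie group these are the objects of \cite[Theorem~1.1]{W1}.

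We say that $G$ has \emph{bounded ramification} if, for each smooth curve over an algebraically closed field that maps to $X$, the ramification groups at infinity in the upper numbering have trivial image in $G$ from some index on. The index may depend on the curve.

\begin{thm}\label{thm:A}
Let $\ell$ be any prime. Suppose that $G$, or more generally its quotient by a closed normal pro-$\ell$-subgroup, has bounded ramification. Let $\sh{F}$ be a flat constructible $\Int_\ell$-sheaf on $X$.
\begin{enumerate}
\item The complexes $\RGc(\ol{X},\sh{M}(G)\otimes\sh{F})$ and $\RGc(X,\sh{M}(G)\otimes\sh{F})$ are perfect over $\Int_\ell[[G]]$, and the second is $S$-torsion. The endomorphism $\id-\Frob$ of the first has a class in $\KTh_1(\Int_\ell[[G]],S)$.
\end{enumerate}
Moreover, there is a unit $u$ of $\Int_\ell[[G]]$, with $u=1$ if $\ell\neq p$, such that $\ncL_G(X/\FF,\sh{F})=[u][\id-\Frob]^{-1}$ satisfies
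\begin{enumerate}
\setcounter{enumi}{1}
\item $d\ncL_G(X/\FF,\sh{F})=[\RGc(X,\sh{M}(G)\otimes\sh{F})]^{-1}$,
\item $\rho(\ncL_G(X/\FF,\sh{F}))=L(\sh{M}(\rho)\otimes\sh{F},\gamma^{-1})$ for every continuous $\Int_\ell$-representation $\rho$ of $G$, with associated sheaf $\sh{M}(\rho)$.
\end{enumerate}
\end{thm}

The hypothesis holds for every group with an open pro-$\ell$-subgroup, so the earlier theorems are included. It also holds for the full fundamental group of a proper scheme and for tame fundamental groups. Wild ramification is allowed as well: one may take the largest covering of an affine curve whose ramification breaks do not exceed a given number. For $\ell\neq p$ one cannot go further.

\begin{thm}\label{thm:B}
Let $\ell\neq p$. The assertions of Theorem~\ref{thm:A} hold for all $\sh{F}$ if and only if $G$ has bounded ramification. If the ramification is unbounded, then $\RGc(\ol{X},\sh{M}(G)\otimes\sh{F})$ fails to be perfect for some $\sh{F}$.
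\end{thm}

The results of Section~\ref{sec:IMC} go beyond this special case. The scheme and the covering need not be connected, and $\sh{F}$ may be a complex. The ring $\Int_\ell$ may be replaced by a profinite ring. For $\hat{\Int}$ we obtain a single element that interpolates the $L$-functions at all primes, $p$ included. Finally, $\Gamma$ may belong to any extension of the constant field. For $\Gamma=\Gal(\ol{\FF}/\FF)$ the $S$-torsion property alone, at one prime $\ell\neq p$, is equivalent to bounded ramification.

At $\ell=p$ we do not obtain an exact criterion in terms of ramification. The hypothesis of Theorem~\ref{thm:A} cannot be omitted there either, but we show by a counterexample that it is no longer necessary.

Theorem~\ref{thm:A} does not follow by passing to the limit over the Lie quotients of $G$, because the number of generators of the complexes may grow in the limit. It stays bounded precisely if the Betti numbers of $\sh{F}$, twisted by a modular representation $V$, are $O(\dim V)$. We prove such an estimate by reducing it to affine space. For $\ell\neq p$ we twist by an Artin--Schreier sheaf and deform $V$ into a constant sheaf. For $\ell=p$ we show that bounded ramification makes the Cartier operator contract pole orders at a uniform rate. For the converse we attach to each curve over $X$ a single test complex, whose twisted Betti numbers dominate the Swan conductors of all $V$ on that curve.

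Section~\ref{sec:ram} introduces bounded ramification. Section~\ref{sec:K} contains the perfectness criterion and the $\KTh$-groups. The upper and lower bounds for Betti numbers are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and the main theorems in Section~\ref{sec:IMC}. The counterexamples are collected in the appendix.

For $\ell\neq p$, Betti bounds that are linear in the rank are due to Hu and Teyssier \cite{HT}. We include a short proof of the form we need. It takes from their work the reduction to affine space, the use of a dominant Artin--Schreier twist and the weak Lefschetz step. We have not found the bound for $\ell=p$ or the converse in the literature. The link between linear growth of cohomology and finiteness over profinite group rings goes back to Lubotzky \cite{Lub}. It was applied to tame fundamental groups by Esnault, Shusterman and Srinivas \cite{ESS}; see \cite[\S2]{CS} for higher degrees. Further main conjectures for function fields are proved in \cite{W3}, \cite{TV} and \cite{BP}. To our knowledge, they all concern groups with an open pro-$\ell$-subgroup.

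\section{Bounded Ramification}\label{sec:ram}

The field $\FF$ has $q$ elements, $\ol{X}=X\otimes_\FF\ol{\FF}$, and $k$ denotes an algebraically closed field of characteristic $p$. Schemes are separated and of finite type over a field. Profinite groups and rings are assumed to have a countable basis of open sets, as fundamental groups of $\FF$-schemes do. Principal coverings $(f\colon Y\to X,G)$ are understood as in \cite[Definition~2.1]{W1}. Numbers in references to \cite{W1} and \cite{W2} follow the arXiv versions.

A \emph{local system} is a locally constant \'etale sheaf of finite-dimensional vector spaces over a finite field $\kappa$. In a family of local systems, $\kappa$ and its characteristic may vary. For a constructible complex $\sh{K}$ of $\kappa$-sheaves we put $b_c(X,\sh{K})=\sum_i\dim_\kappa\HF^i_c(X,\sh{K})$.

\begin{defn}
Let $X$ be a scheme over $k_0\in\{\FF,k\}$. A \emph{curve over $X$} is a smooth connected affine curve $C$ over an algebraically closed extension of $k_0$, together with a $k_0$-morphism $C\to X$. For a point $z$ at infinity of $C$, let $I_z^u$ be the ramification groups in the upper numbering. For a local system $V$ on $X$, let $\slp_C(V)$ be the infimum of the $u>0$ such that all $I_z^u$ act trivially on $V|_C$.

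A family of local systems has \emph{bounded ramification} if $\slp_C$ is bounded on it for each $C$. A principal covering with group $G$ has \emph{bounded ramification} if for each $C$ there is a $u$ such that all $I_z^u$ map trivially to $G$.
\end{defn}

These conditions do not change if we pass from an $\FF$-scheme $X$ to $\ol{X}$. They are vacuous for proper $X$, by the valuative criterion.

\begin{lem}\label{lem:stable}
Bounded ramification of families is preserved by inverse images, subquotients, tensor products, and direct images under finite \'etale maps.
\end{lem}
\begin{proof}
Only the last case needs an argument. If $X'\to X$ is finite \'etale, then $C\times_XX'$ is a finite union of curves over $X'$. For a point $z'$ above $z$ and large $u$, the normal subgroup $I_z^u$ of $I_z$ equals $I_{z'}^{\psi(u)}$, and the Herbrand function $\psi$ tends to infinity \cite[Chapter~IV]{Serre}.
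\end{proof}

Let $R$ be the local system on $C$ attached to the regular representation $\FF_\ell[\Delta]$ of a finite principal covering, with $\ell\neq p$. Let $u_z$ be its largest break at $z$. If $u_z>0$, the image of $I_z^{u_z}$ is nontrivial and fixes at most half of $\FF_\ell[\Delta]$. Hence
\begin{equation}\label{eq:regular}
\tfrac12u_z|\Delta|\leq\Sw_z(R)\leq u_z|\Delta|.
\end{equation}

\begin{thm}[Deligne, Laumon {\cite[Th\'eor\`eme~2.1.1]{Lau}}]\label{thm:DL}
Let $\sh{C}\to B$ be a smooth morphism of $k$-schemes of relative dimension one, let $j$ be the inclusion of the complement of a section, and let $V$ be a local system of constant rank and of characteristic $\ell\neq p$ on this complement. The Swan conductor of $V$ on the geometric fibres, taken at the section, is a lower semicontinuous function on $B$. If it is constant, then $j_!V$ is universally locally acyclic over $B$.
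\end{thm}

A \emph{line} in $\Aff^n_k$ is a curve $\tau\mapsto a+\tau v$, where $a,v\in K^n$, $v\neq0$, and $K$ is any algebraically closed extension of $k$.

\begin{lem}\label{lem:lines}
For a family of bounded ramification on $\Aff^n_k$ there is a $c$ such that $\slp_C(V)\leq c$ for all members $V$ and all lines $C$.
\end{lem}
\begin{proof}
Let $c_0$ be a bound on the line given by a geometric generic point of $B=\Aff^n\times(\Aff^n\setminus0)$. Replacing $V$ by a regular representation of its monodromy group, in a characteristic $\ell\neq p$, does not change any $\slp_C(V)$. By Theorem~\ref{thm:DL} and \eqref{eq:regular} we may take $c=2c_0$.
\end{proof}

\section{The $\KTh$-Theory of Profinite Rings}\label{sec:K}

Let $R$ be a profinite ring. We define $\PDG(R)$ as in \cite[Definition~3.6]{W1}. Its objects are the inverse systems $P=(P_I)$, indexed by the open two-sided ideals, of $DG$-flat perfect complexes of left $R/I$-modules with $R/J\otimes_{R/I}P_I=P_J$ for $I\subset J$. The transition maps are surjective and the cohomology groups are finite. So $\varprojlim$ is exact on such systems and commutes with cohomology.

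A \emph{representation} of $R$ is a finite-dimensional vector space $V$ over a finite field $\kappa$ with a continuous $\kappa$-linear right action of $R$. We write $V\otimes P$ for $V\otimes_{R/I}P_I$, where $I$ annihilates $V$.

\begin{prop}\label{prop:criterion}
The following conditions on $P\in\PDG(R)$ are equivalent.
\begin{enumerate}
\item $\varprojlim P$ is perfect, and there is a $b$ with $\HF^i(P_I)=0$ for all $i>b$ and all $I$.
\item There is a quasi-isomorphism $(R/I\otimes_RQ)_I\to P$ with $Q$ a bounded complex of finitely generated projective $R$-modules.
\item There is an integer $c$ such that, for every representation $V$, the cohomology of $V\otimes P$ lies in degrees $[-c,c]$ and has total dimension at most $c\dim V$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (2) implies (1) and (3). Note that if all $P_I$ have cohomology in degrees $\leq b$, then $\HF^b(P_J)=R/J\otimes_{R/I}\HF^b(P_I)$.

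Assume (1), and choose a quasi-isomorphism $Q\to\varprojlim P$ with $Q$ strictly perfect. The cone of $(R/I\otimes Q)_I\to P$ has acyclic limit. If it had nonzero cohomology, then in the top degree we would find a nonzero surjective system with limit zero. So (2) holds.

Assume (3), and let the cohomology of all $V\otimes P$ lie in degrees $[a,b]$. Over the finite ring $R/I$, the complex $P_I$ has a strictly perfect model whose differentials vanish modulo the Jacobson radical. This model is concentrated in $[a,b]$. Put $M_I=\HF^b(P_I)$. For each simple right $R/I$-module $V$ we have $|V\otimes M_I|\leq|V\otimes(R/I)^c|$. Thus no simple module occurs more often in the largest semisimple quotient of $M_I$ than in that of $(R/I)^c$. By Nakayama's lemma $M_I$ has $c$ generators, and by compactness there is a surjection $R^c\to M=\varprojlim M_I$.

If $a=b$, each $M_I$ is projective. The sections of $(R/I)^c\to M_I$ form an inverse system of nonempty finite sets, so $M$ is a direct summand of $R^c$ and (1) follows. If $a<b$, lift the surjection to a morphism $R^c[-b]\to\varprojlim P$. The cone of the induced morphism of systems satisfies (3) with degrees in $[a,b-1]$. Now (1) follows by induction on $b-a$.
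\end{proof}

We call such $P$ \emph{finite} and $Q$ a \emph{model} of $P$. By (3), the finite systems form a full Waldhausen subcategory $\PDGf(R)$ that is closed under shifts and extensions. By (2) and the approximation theorem, its $\KTh$-groups are those of the ring $R$. If $R$ is adic, that is, compact and semilocal with finitely generated radical, then every system is finite \cite[Proposition~3.7]{W1}.

Now let $\Lambda$ be a profinite ring, $G$ a profinite group, $H$ a closed normal subgroup, and $\Gamma=G/H$. For a representation $V$ of $\Lambda[[H]]$ put $V_G=V\hten_{\Lambda[[H]]}\Lambda[[G]]$. If $V$ is a representation of $\Lambda[[G]]$, then $v\otimes g\mapsto gH\otimes vg$ gives an isomorphism
\begin{equation}\label{eq:diagonal}
V_G\cong\kappa[[\Gamma]]\otimes_\kappa V,
\end{equation}
where $G$ acts diagonally on the right-hand side.

\begin{lem}\label{lem:torsion}
A strictly perfect complex $Q$ of $\Lambda[[G]]$-modules is perfect over $\Lambda[[H]]$ if and only if there is a $c$ with
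$$\dim\HF^*(V_G\otimes_{\Lambda[[G]]}Q)\leq c\dim V$$
for all representations $V$ of $\Lambda[[H]]$.
\end{lem}
\begin{proof}
Put $R=\Lambda[[H]]$. The complex in question is $V\hten_RQ$. A continuous section of $G\to\Gamma$ exhibits $\Lambda[[G]]$ as the free profinite $R$-module on the space $\Gamma$. So the terms of $Q$ are projective profinite $R$-modules. A quasi-isomorphism from a strictly perfect complex of $R$-modules to $Q$ is automatically continuous, hence a continuous homotopy equivalence. This gives the bound.

Conversely, assume the bound. Then $R/I\hten_RQ$ is a bounded complex of flat $R/I$-modules, and its cohomology is finite, as one sees from a composition series of $R/I$. These complexes form an object of $\PDG(R)$ with limit $Q$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{defn}
An object of $\PDGf(\Lambda[[G]])$ is \emph{$S$-torsion} if its limit is perfect over $\Lambda[[H]]$. We write $\KTh_0(\Lambda[[G]],S)$ for $\KTh_0$ of the category of these objects. We write $\KTh_1(\Lambda[[G]],S)$ for $\KTh_1$ of $\PDGf(\Lambda[[G]])$, with the morphisms whose cone is $S$-torsion as weak equivalences.
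\end{defn}

In the situation of \cite[Definition~4.1]{W1} these are the groups considered there. By \cite[Appendix, Theorem~5]{W1} there is an exact sequence
$$\KTh_1(\Lambda[[G]])\to\KTh_1(\Lambda[[G]],S)\xrightarrow{d}\KTh_0(\Lambda[[G]],S),$$
and $d[\alpha]=[\mathrm{Cone}(\alpha)]^{-1}$ for every endomorphism $\alpha$ that is a weak equivalence.

Suppose that $\Gamma$ is procyclic. An \emph{evaluation datum} $(\Omega,\Gamma',M)$ at a prime $\ell$ consists of a commutative adic $\Int_\ell$-algebra $\Omega$, a quotient $\Gamma'\cong\Int/m\Int\times\Int_\ell$ of $\Gamma$ with $\ell\nmid m$, and a strictly perfect complex $M$ of $\Omega$-modules with a continuous $\Omega$-linear right action of $\Lambda[[G]]$. Let $G$ act diagonally on $M'=\Omega[[\Gamma']]\otimes_\Omega M$. The tensor product with $M'$ is a Waldhausen exact functor $\Psi_{M'}\colon\PDG(\Lambda[[G]])\to\PDG(\Omega[[\Gamma']])$, as in \cite[Definition~3.9]{W1}.

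\begin{lem}
The functor $\Psi_{M'}$ induces a homomorphism
$$\ev_M\colon\KTh_1(\Lambda[[G]],S)\to\Omega[[\Gamma']]_S^\times,$$
where on the right $S$ is the set of elements that are nonzerodivisors modulo the radical of $\Omega$.
\end{lem}
\begin{proof}
The target is the localised $\KTh_1$-group of $\Omega[[\Gamma']]$ for the trivial subgroup of $\Gamma'$ \cite[Lemma~4.2]{W1}. So we must show that $M'\otimes Q$ is perfect over $\Omega$ if $Q$ is a model of an $S$-torsion system. Let $V$ be a representation of $\Omega$. The kernel of $\Gamma\to\Gamma'$ has order prime to $\ell$, so $\kappa[[\Gamma']]$ is a direct factor of $\kappa[[\Gamma]]$. By \eqref{eq:diagonal}, the complex $V\hten_\Omega M'\otimes Q$ is a direct summand of $(V\otimes_\Omega M)_G\otimes Q$. Now apply Lemma~\ref{lem:torsion} first to $Q$ and the terms of $V\otimes_\Omega M$, and then to $M'\otimes Q$.
\end{proof}

\section{Upper Bounds for Betti Numbers}\label{sec:upper}

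This section proves the following estimate. The constant does not depend on the characteristic of the coefficients, and this characteristic may be $p$.

\begin{thm}\label{thm:upper}
For every family of local systems of bounded ramification on a $k$-scheme $X$ there is a $c$ with $b_c(X,V)\leq c\rk V$ for all members $V$.
\end{thm}

Until the proof of the theorem, $V$ is a local system of rank $r$ on $\Aff^n_k$, and $c\geq0$ is a number with $\slp_C(V)\leq c$ for all lines $C$.

\begin{prop}\label{prop:l}
Suppose that $\kappa$ has characteristic $\ell\neq p$. Let $e\geq2$ be an integer with $e>c$ and $p\mid e+1$. Then $b_c(\Aff^n,V)\leq r\sum_{j=0}^n(e+1)^j$.
\end{prop}
\begin{proof}
We may assume $n\geq1$, and we may enlarge $\kappa$. Fix a nontrivial character $\FF_p\to\kappa^\times$ and let $\sh{N}(g)$ be the Artin--Schreier sheaf of a function $g$. Put
$$F=\sum_{i=1}^nX_{i-1}X_i^e,\qquad g=F(1,x_1,\dots,x_n).$$
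This is a variant of Gabber's hypersurface \cite[11.4.6]{KS}.

\emph{Step 1. For $t\in k^\times$ we have $b_c(\Aff^n,V\otimes\sh{N}(tg))=r\,b_c(\Aff^n,\sh{N}(tg))$.}
Let $\mu\colon\Aff^n\times\Aff^1\to\Aff^n$ be the map $(x,\lambda)\mapsto\lambda x$. Let $\sh{K}$ be the extension by zero of $\mu^*V\otimes\sh{N}(tg(x))$ to $\PP^n\times\Aff^1$. We show that $\sh{K}$ is locally acyclic over $\Aff^1$, in the manner of \cite[Proposition~3.15]{Saito}. Its higher direct images are then locally constant \cite[Th.\ finitude, Appendice, 2.4]{SGA}, and the claim follows by comparing $\lambda=1$ with $\lambda=0$.

Only the hyperplane at infinity needs attention. Let $(0:v)$ be a $k$-point of it, and let $i$ be minimal with $v_i\neq0$. Then $\partial F/\partial X_{i-1}$ takes the value $v_i^e\neq0$ at $(0,v)$. The vectors $(1,a)$ with $a\in k^n$ span $k^{n+1}$. So for some $a$ the form
$$F_a(w)=\frac{\partial F}{\partial X_0}(0,w)+\sum_{i=1}^na_i\frac{\partial F}{\partial X_i}(0,w)$$
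does not vanish at $w=v$. Projection from $a$ makes $\PP^n\setminus\{a\}$ a smooth relative curve over the hyperplane at infinity, which is itself a section. Restrict it to $W=\{F_a\neq0\}$. On the geometric fibre over $w$ we have
$$g(a+\tau w)=F(0,w)\tau^{e+1}+F_a(w)\tau^e+\cdots.$$
The first term is Artin--Schreier equivalent to a term of degree $(e+1)/p<e$, and $p\nmid e$. So $\sh{N}(tg)$ has slope exactly $e$ at infinity. For every $\lambda$, the map $\tau\mapsto\lambda(a+\tau w)$ is a line or a constant, so the slopes of $\mu^*V$ are less than $e$. The Swan conductor of $\sh{K}$ is therefore $re$ on every geometric fibre over $W\times\Aff^1$. By Theorem~\ref{thm:DL}, $\sh{K}$ is locally acyclic over $W\times\Aff^1$ on this open set. Since $W$ is smooth, it is locally acyclic over $\Aff^1$ there \cite[Th.\ finitude, Appendice, 2.7]{SGA}.

\emph{Step 2. For $t\in k^\times$ we have $b_c(\Aff^n,\sh{N}(tg))\leq(e+1)^n$.}
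For $I\subset\{1,\dots,n\}$, let $T_I$ be the torus on which exactly the coordinates in $I$ are nonzero. Put $x_0=1$ and $J=\{i\in I\colon i-1\in I\cup\{0\}\}$. Set $y_i=x_{i-1}x_i^e$ for $i\in J$ and $y_i=x_i$ for $i\in I\setminus J$. This defines an isogeny of $T_I$ of degree $e^{|J|}$ prime to $p$, and $g=\sum_{i\in J}y_i$ on $T_I$. The direct image of $\kappa$ under the isogeny is a successive extension of $e^{|J|}$ external products of Kummer sheaves. On $\Gm$, a Kummer sheaf has $b_c\leq2$, and its product with $\sh{N}(ty)$ has $b_c=1$. By the K\"unneth formula $T_I$ contributes at most $e^{|J|}2^{|I\setminus J|}\leq e^{|I|}$. Now sum over $I$.

\emph{Step 3. We have $\dim\HF^n_c(\Aff^n,V)\leq r(e+1)^n$.}
We let $t$ degenerate; compare \cite{WZ}. Let $\sh{R}^i$ be the $i$-th direct image with proper support of $V\otimes\sh{N}(tg)$ under $(x,t)\mapsto t$. On a smooth affine variety, compactly supported cohomology of a local system vanishes below the dimension. Hence $\sh{R}^i=0$ for $i<n$, and
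$$\HF^0_c(\Aff^1,\sh{R}^n)=\HF^n_c(\Aff^{n+1},V\otimes\sh{N}(tg))=0.$$
So $\sh{R}^n$ has no sections with finite support, and its stalk at $t=0$ injects into its generic stalk. The latter is bounded by Steps 1 and 2.

\emph{Step 4.}
By duality it suffices to prove $\dim\HF^j(\Aff^n,V)\leq r(e+1)^j$ for $j\leq n$. For $j=n$ this is Step 3 for $V^\vee$. Let $j<n$, let $u\colon\Aff^n\to\PP^n$ be the inclusion, and let $L$ be a general hyperplane. The formation of $\RD u_*V$ commutes with restriction to $L$, by smooth base change to the universal hyperplane and generic base change \cite[Th.\ finitude, 1.9]{SGA}. The group $\HF^j_c(\PP^n\setminus L,\RD u_*V)$ is dual to $\HF^{2n-j}(\PP^n\setminus L,u_!V^\vee)$, which vanishes because $\PP^n\setminus L$ is affine. So $\HF^j(\Aff^n,V)$ injects into $\HF^j(L\cap\Aff^n,V)$, and we conclude by induction on $n$.
\end{proof}

For coefficients of characteristic $p$ we pass to coherent cohomology, following Deligne \cite[Fonctions $L$ mod $\ell^n$ et mod $p$]{SGA}. Let $P$ be a smooth projective variety over $k$, let $D$ be an effective divisor, and let $u\colon U\to P$ be its complement. Let $\kappa\subset k$ have $\varrho$ elements and let $W$ be a $\kappa$-local system on $U$. Its \emph{Frobenius module} is the vector bundle $E=W\otimes_\kappa\sh{O}_U$ with the operator $\varphi(w\otimes z)=w\otimes z^\varrho$. We call a coherent extension $\ol{E}\subset u_*E$ of $E$ \emph{small} if $\varphi(\ol{E})\subset\ol{E}(-D)$. Every coherent extension becomes small after twisting by a large multiple of $-D$.

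\begin{lem}\label{lem:coherent}
If $\ol{E}$ is small, then $\HF^i_c(U,W)\otimes_\kappa k$ is naturally isomorphic to $\bigcap_j\varphi^j\HF^i(P,\ol{E})$.
\end{lem}
\begin{proof}
We claim that $0\to u_!W\to\ol{E}\xrightarrow{1-\varphi}\ol{E}\to0$ is exact on the \'etale site. On $U$ this is the Artin--Schreier sequence. At a point of $D$, the stalk $M$ is a finite module over a strictly henselian ring with maximal ideal $\mathfrak{m}$, and $\varphi(M)\subset\mathfrak{m}M$. So $1-\varphi$ is injective by Krull's intersection theorem. In terms of generators of $M$, surjectivity amounts to solving systems $x-Ax^{(\varrho)}=y$ with $A\equiv0\bmod\mathfrak{m}$, and Hensel's lemma applies.

On a finite-dimensional $k$-vector space with a $\varrho$-linear operator $\varphi$, the map $1-\varphi$ is surjective and its kernel is a $\kappa$-form of $\bigcap_j\mathrm{im}\,\varphi^j$. The lemma follows from the long exact sequence.
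\end{proof}

We return to $V$. Let $A=k[x_1,\dots,x_n]$, let $\Delta$ be the monodromy group of $V$, and let $B$ be the corresponding connected Galois algebra over $A$. For $g\in B$ let $\deg g$ be the maximum of $-w(g)$, where $w$ runs through the extensions to the field of fractions of $B$ of the valuation $-\deg$ of $k(x_1,\dots,x_n)$. The derivations $\partial_i=\partial/\partial x_i$ extend uniquely to $B$.

\begin{lem}\label{lem:derivative}
We have $\deg\partial_ig\leq\deg g+c$ for all $g\in B$.
\end{lem}
\begin{proof}
For $a\in k^n$ put $\theta_a=\sum_i(x_i-a_i)\partial_i$. Each $\partial_i$ is a difference of two such derivations, so it suffices to prove the inequality for $\theta_a$. Put $\tau=x_1-a_1$ and $v_i=(x_i-a_i)/\tau$, and let $K$ be an algebraic closure of $k(v_2,\dots,v_n)$. The line $x=a+\tau v$ embeds $k(x_1,\dots,x_n)$ into $K((s))$, where $s=1/\tau$. This embedding induces the valuation $-\deg$ and carries $\theta_a$ to $-s\,d/ds$.

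Each $w$ arises from an embedding of $B$ into a finite Galois extension $K((\varpi))$ of $K((s))$ whose upper breaks are at most $c$. This embedding respects the derivations, by separability. Let $\Delta_0$ be the Galois group and $m$ its order, and normalise $w(s)=1$. Hilbert's formula for the different \cite[Chapter~IV, Proposition~4]{Serre}, written in the upper numbering, gives
$$w(ds/d\varpi)=1-\frac1m+\int_0^\infty\Bigl(1-\frac1{|\Delta_0^u|}\Bigr)du\leq1-\frac1m+c.$$
Since $w(dg/d\varpi)\geq w(g)-1/m$, we obtain $w(\theta_ag)\geq w(g)-c$.
\end{proof}

\begin{prop}\label{prop:p}
If $\kappa$ has characteristic $p$, then $b_c(\Aff^n,V)\leq r\binom{\lfloor nc\rfloor+n}{n}$.
\end{prop}
\begin{proof}
By restriction of scalars we may assume $\kappa=\FF_p$. Choose a small extension $\ol{E}$ to $\PP^n$ of the Frobenius module $E$. Lemma~\ref{lem:coherent} gives compatible injections of $\HF^i_c(\Aff^n,V)\otimes k$ into $\HF^i(\PP^n,\ol{E}(-m))$ for $m\geq0$. Apply Serre duality and take the direct limit over $m$. We obtain a surjection
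$$\Ext^{n-i}_{\Aff^n}(E,\Omega^n)\to(\HF^i_c(\Aff^n,V)\otimes k)^\vee.$$
The source vanishes for $i\neq n$. For $i=n$ it is the projective $A$-module $N=(V^\vee\otimes B)^\Delta\subset B^r$ of rank $r$, once we trivialise $\Omega^n$ by $dx_1\cdots dx_n$. The transpose of Frobenius under Serre duality is the Cartier operator. It acts on the coordinates of $N$ by
$$\sh{C}(g)=\bigl((-1)^n\partial_1^{p-1}\cdots\partial_n^{p-1}g\bigr)^{1/p},$$
and it induces a semilinear bijection of the target.

We now use that $\sh{C}$ is a contraction, as in \cite{And}. Lemma~\ref{lem:derivative} gives
$$\deg\sh{C}(g)-nc\leq(\deg g-nc)/p.$$
Put $\nu=\lfloor nc\rfloor+1$, and let $N_0\subset N$ be the subspace of elements whose coordinates all have degree less than $\nu$. Every element of $N$ is mapped into $N_0$ by all high powers of $\sh{C}$. Applying such a power to lifts of a basis, we see that $N_0$ surjects onto $(\HF^n_c(\Aff^n,V)\otimes k)^\vee$.

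Let $\mathfrak{m}=(x_1,\dots,x_n)$. If $g\in\mathfrak{m}^\nu B$ and $\deg g<\nu$, then the norm of $g$ is a polynomial of degree less than $\nu|\Delta|$ that lies in $\mathfrak{m}^{\nu|\Delta|}B\cap A=\mathfrak{m}^{\nu|\Delta|}$. Hence $g=0$. So $N_0$ injects into $N/\mathfrak{m}^\nu N$, which has dimension $r\binom{\nu-1+n}{n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $X$ is reduced. For $U\subset X$ open we have $b_c(X,V)\leq b_c(U,V)+b_c(X\setminus U,V)$. By noetherian induction it suffices to treat one nonempty open subset. Every smooth point of a $k$-scheme has an open neighbourhood that is finite \'etale over an affine space \cite[Theorem~2]{Ked}. By Lemma~\ref{lem:stable} we may pass to the direct images and assume $X=\Aff^n$. Now combine Lemma~\ref{lem:lines} with Propositions~\ref{prop:l} and~\ref{prop:p}.
\end{proof}

\section{Lower Bounds for Betti Numbers}\label{sec:lower}

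In this section $\ell\neq p$. Fix an integer $e\geq3$ prime to $p$, and let $\sh{A}$ be the direct image of $\FF_\ell$ under the covering $y^p-y=t^e$ of the $t$-line. Let $\sh{A}_m$ be its $m$-th external tensor power, a sheaf on $\Aff^m$.

\begin{lem}\label{lem:generic}
Let $\sh{K}$ be a bounded constructible complex of $\FF_\ell$-sheaves on $\Aff^m_k$. The total dimension of the cohomology of its geometric generic stalk is at most $b_c(\Aff^m,\sh{K}\otimes\sh{A}_m)$.
\end{lem}
\begin{proof}
Let $m=1$. After extending the coefficients, $\sh{A}$ has the direct summand $\kappa\oplus\sh{N}$, where $\sh{N}$ has rank one and slope $e$ at infinity. The hypercohomology spectral sequence has only the columns $0$, $1$, $2$, so the column $\HF^1_c$ survives. It therefore suffices to show
$$\dim\HF^1_c(\Aff^1,\sh{H})+\dim\HF^1_c(\Aff^1,\sh{H}\otimes\sh{N})\geq r$$
for a constructible sheaf $\sh{H}$ of generic rank $r$. Dividing by the sections with finite support does not change $\HF^1_c$, so we may assume that all stalks have dimension at most $r$. The Grothendieck--Ogg--Shafarevich formula then gives $\dim\HF^1_c(\Aff^1,\sh{H})\geq\Sw_\infty(\sh{H})-r$, and likewise for $\sh{H}\otimes\sh{N}$. Each slope of $\sh{H}$ less than $e$ becomes $e$ after twisting. So the two Swan conductors add up to at least $er\geq3r$.

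For $m>1$, apply this case to the last coordinate, over an algebraic closure of $k(t_1,\dots,t_{m-1})$. It bounds the generic stalk of $\sh{K}$ by that of the direct image with proper support of $\sh{K}\otimes\sh{A}(t_m)$ on $\Aff^{m-1}$. Induction and the projection formula finish the proof.
\end{proof}

\begin{thm}\label{thm:lower}
Let $(Y\to X,G)$ be a principal covering of a $k$-scheme. For $U\subset G$ open and normal, let $R_U$ be the local system attached to $\FF_\ell[G/U]$. Suppose that for each constructible $\FF_\ell$-sheaf $\sh{T}$ the quotients $b_c(X,R_U\otimes\sh{T})/\rk R_U$ are bounded. Then the covering has bounded ramification.
\end{thm}
\begin{proof}
The hypothesis extends to bounded constructible complexes $\sh{T}$. Let $C$ be a curve over $X$, defined over $K$. Together with its map to $X$, it has a model $C_0$ over a subfield $K_0\subset K$ that is finitely generated over $k$. Choose a transcendence basis $t_1,\dots,t_m$ of $K_0$ and regard $C_0$ as a scheme of finite type over $k(t_1,\dots,t_m)$. Spreading out, we obtain morphisms of $k$-schemes
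$$X\xleftarrow{a}X'\xrightarrow{\pi}\Aff^m$$
such that $C$ is a connected component of the reduced geometric generic fibre of $\pi$ over $K$. Put $\sh{T}=\RD a_!\pi^*\sh{A}_m$. Proper base change, Lemma~\ref{lem:generic} and the projection formula give
$$b_c(C,R_U)\leq b_c(\Aff^m,\RD\pi_!a^*R_U\otimes\sh{A}_m)=b_c(X,R_U\otimes\sh{T})\leq c\rk R_U,$$
with $c$ independent of $U$. Since $C$ has Euler characteristic at most one, the Grothendieck--Ogg--Shafarevich formula yields $\sum_z\Sw_z(R_U)\leq(c+1)\rk R_U$. By \eqref{eq:regular}, $\slp_C(R_U)\leq2(c+1)$ for all $U$.
\end{proof}

\section{The Iwasawa Main Conjecture}\label{sec:IMC}

Let $X$ be an $\FF$-scheme and $(f\colon Y\to X,G)$ a principal covering. We fix a closed normal subgroup $H$ such that $Y_H$ is the constant covering $X\otimes_\FF\FF_\infty$ for a subextension $\FF_\infty$ of $\ol{\FF}/\FF$. Thus $\Gamma=G/H=\Gal(\FF_\infty/\FF)$. We write $\gamma$ for the image of $\Frob$ in $\Gamma$ and in its quotients.

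Let $\Lambda$ be a profinite ring. The category $\PDG(X,\Lambda)$ of compatible systems of $DG$-flat perfect complexes of $\Lambda/I$-sheaves, the functors $\RGc$ and $\Psi$, and the functor
$$f_!f^*\colon\PDG(X,\Lambda)\to\PDG(X,\Lambda[[G]])$$
are constructed in \cite[\S\S5--6]{W1} one finite quotient ring at a time. The same is true of the compatibilities in Propositions 5.6, 5.9, 6.5 and 6.7 there. We may therefore use all of them for our $\Lambda$ and $G$. In particular, for $\sh{F}\in\PDG(X,\Lambda)$ there is an exact sequence
\begin{equation}\label{eq:frob}
0\to\RGc(X,f_!f^*\sh{F})\to\RGc(\ol{X},f_!f^*\sh{F})\xrightarrow{\id-\Frob}\RGc(\ol{X},f_!f^*\sh{F})\to0.
\end{equation}

For a representation $V$ of $\Lambda[[G]]$ put $V(\sh{F})=\Psi_Vf_!f^*\sh{F}$. This is the tensor product over $\Lambda$ of $\sh{F}$ with the local system attached to $V$. We have $V\otimes\RGc(X,f_!f^*\sh{F})\simeq\RGc(X,V(\sh{F}))$, and likewise for $\ol{X}$. We define $M(\sh{F})\in\PDG(X,\Omega)$ in the same way for an evaluation datum.

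A representation $V$ of $\Lambda[[H]]$ is trivial on $H\cap U$ for some open normal $U\subset G$. It extends to $HU$, with $U$ acting trivially. Let $G'$ be an open subgroup with $H\subset G'\subset HU$, and let $\FF'\subset\FF_\infty$ be its fixed field. Then $V(\sh{F})$ is defined on $X\otimes\FF'$, hence on $\ol{X}$, and
\begin{equation}\label{eq:shapiro}
(V\otimes_{\Lambda[[G']]}\Lambda[[G]])\otimes\RGc(X,f_!f^*\sh{F})\simeq\RGc(X\otimes\FF',V(\sh{F})).
\end{equation}

\begin{defn}
The pair $(Y,\sh{F})$ has \emph{linear growth} if there is a $c$ such that, for every representation $V$ of $\Lambda[[H]]$, the cohomology $\HF^*_c(\ol{X},V(\sh{F}))$ lies in degrees $[-c,c]$ and has total dimension at most $c\dim V$.

The complex $\sh{F}$ is \emph{moderate} if there are a $c$ and a finite partition of $X$ into locally closed subschemes with the following property. As $V$ runs through the absolutely simple representations of $\Lambda$, the sheaves $\sh{H}^i(V\otimes_\Lambda\sh{F})$ vanish for $|i|>c$, and on each stratum they are local systems of rank at most $c\dim V$ that form a family of bounded ramification.
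\end{defn}

If $\Lambda$ is adic, every $\sh{F}$ is moderate, because up to extension of scalars there are only finitely many such $V$. For any $\Lambda$, the constant sheaf is moderate.

\begin{prop}\label{prop:growth}
Let $\sh{F}$ be moderate. Then $(Y,\sh{F})$ has linear growth in each of the following cases.
\begin{enumerate}
\item $Y$ has bounded ramification.
\item $\Lambda$ is a $\Int_\ell$-algebra, and $Y_N$ has bounded ramification for some closed normal pro-$\ell$-subgroup $N$ of $G$.
\end{enumerate}
\end{prop}
\begin{proof}
After extending $\kappa$ and passing to composition factors, we may assume that $V=V_1\otimes_\kappa V_2$ with absolutely simple representations $V_1$ of $H$ and $V_2$ of $\Lambda$. Then $V(\sh{F})=V_1\otimes_\kappa(V_2\otimes_\Lambda\sh{F})$. In case (2), the normal pro-$\ell$-subgroup $N\cap H$ acts trivially on $V_1$. So in both cases the local systems $V_1$ on $\ol{X}$ form a family of bounded ramification. By Lemma~\ref{lem:stable}, so do the cohomology sheaves of the $V(\sh{F})$ on each stratum. Their ranks are at most $c\dim V$, and Theorem~\ref{thm:upper} applies.
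\end{proof}

We recall how the classical $L$-functions are evaluated. Let $(\Omega,\Gamma',M)$ be an evaluation datum at $\ell$ and let $\sh{G}\in\PDG(X,\Omega)$. Write the Euler product as
$$L(\sh{G},T)=\sh{U}(\sh{G},T)\,L^{\mathrm{coh}}(\sh{G},T),\qquad L^{\mathrm{coh}}(\sh{G},T)=\det(\id-T\Frob\colon\RGc(\ol{X},\sh{G}))^{-1}.$$
The rational function $L^{\mathrm{coh}}$ has a value in $\Omega[[\Gamma']]_S^\times$ at $T=\gamma^{-1}$ \cite[Lemma~8.5]{W1}. For $\ell\neq p$ the trace formula says that $\sh{U}=1$. For $\ell=p$ we use the following theorem, which builds on work of Emerton and Kisin.

\begin{thm}[Witte {\cite[Theorem~4.1]{W2}}]\label{thm:unit}
To each adic $\Int_p$-algebra $A$, commutative or not, and each $\sh{G}\in\PDG(X,A)$ one can attach an element $\sh{U}(\sh{G},T)\in\varprojlim_I\KTh_1(A/I[T])$ whose image in $\KTh_1(A[[T]])$ is $L(\sh{G},T)/L^{\mathrm{coh}}(\sh{G},T)$. These elements are compatible with the functors $\Psi$.
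\end{thm}

So in all cases both factors can be evaluated at $\gamma^{-1}$, and $L(\sh{G},\gamma^{-1})$ denotes the product of the two values.

\begin{thm}\label{thm:main}
Suppose that $(Y,\sh{F})$ has linear growth, for example that one of the hypotheses of Proposition~\ref{prop:growth} holds.
\begin{enumerate}
\item The systems $\RGc(\ol{X},f_!f^*\sh{F})$ and $\RGc(X,f_!f^*\sh{F})$ are finite, and the second is $S$-torsion. The endomorphism $\id-\Frob$ of the first has a class in $\KTh_1(\Lambda[[G]],S)$.
\end{enumerate}
Moreover, there is a unit $u$ of $\Lambda[[G]]$, with $u=1$ if $p$ is invertible in $\Lambda$, such that $\ncL_G(X/\FF,\sh{F})=[u][\id-\Frob]^{-1}$ satisfies
\begin{enumerate}
\setcounter{enumi}{1}
\item $d\ncL_G(X/\FF,\sh{F})=[\RGc(X,f_!f^*\sh{F})]^{-1}$,
\item $\ev_M(\ncL_G(X/\FF,\sh{F}))=L(M(\sh{F}),\gamma^{-1})$ for every evaluation datum $(\Omega,\Gamma',M)$ at every prime.
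\end{enumerate}
\end{thm}
\begin{proof}
A representation of $\Lambda[[G]]$ is also one of $\Lambda[[H]]$. So the first system is finite by Proposition~\ref{prop:criterion}, and the second by \eqref{eq:frob}. Let $Q$ be a model of the second, and let $V$ be a representation of $\Lambda[[H]]$. The module $V_G$ is the inverse limit of the finite modules $V\otimes_{\Lambda[[G']]}\Lambda[[G]]$. So \eqref{eq:shapiro} gives
\begin{equation}\label{eq:limit}
\HF^*(V_G\otimes Q)=\varprojlim_{\FF'}\HF^*_c(X\otimes\FF',V(\sh{F})).
\end{equation}
By the Hochschild--Serre spectral sequence each term on the right has dimension at most $2b_c(\ol{X},V(\sh{F}))\leq2c\dim V$. The same bound holds for the limit, and Lemma~\ref{lem:torsion} gives the $S$-torsion property. By \eqref{eq:frob}, the cone of $\id-\Frob$ is quasi-isomorphic to $\RGc(X,f_!f^*\sh{F})[1]$. This proves (1). It also proves (2) for any unit $u$, since $d[u]=1$.

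The ring $\Lambda[[G]]$ is the product of its $\ell$-primary parts. Let $R$ be the $p$-primary part. For an open ideal $I$ of $R$, consider the units of $R/I$ whose class in $\KTh_1(R/I)$ is $\sh{U}((f_!f^*\sh{F})_I,1)$. They form a finite set, which is nonempty because $R/I$ is semilocal. By Theorem~\ref{thm:unit} these sets form an inverse system. Let $u$ be an element of the limit, extended by $1$ on the other primary parts.

Now fix an evaluation datum at $\ell$. Put $\sh{G}=M(\sh{F})$, and let $g$ be the constant $\Gamma'$-covering of $X$. By \cite[Propositions~6.5 and 6.7]{W1} we have $\Psi_{M'}f_!f^*\sh{F}\cong g_!g^*\sh{G}$. This is $\Omega[[\Gamma']]\otimes\sh{G}$, twisted by the character $\Frob\mapsto\gamma^{-1}$. As $\Psi_{M'}$ commutes with $\RGc$, we get
$$\ev_M([\id-\Frob]^{-1})=[\id-\gamma^{-1}\otimes\Frob\colon\Psi_{\Omega[[\Gamma']]}\RGc(\ol{X},\sh{G})]^{-1}=L^{\mathrm{coh}}(\sh{G},\gamma^{-1});$$
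see \cite[Proposition~7.2 and the proof of Theorem~8.6]{W1}. If $\ell\neq p$, then $u$ acts trivially on $M'$ and (3) follows.

Let $\ell=p$. Modulo any open ideal of $\Omega[[\Gamma']]$, the action on $M'$ factors through some $R/I$. So Theorem~\ref{thm:unit} gives $\ev_M([u])=\sh{U}(g_!g^*\sh{G},1)$. The twist replaces $T$ by $\gamma^{-1}T$ in both $L$ and $L^{\mathrm{coh}}$. Since $\Omega[[\Gamma']]$ is commutative, it follows that $\sh{U}(g_!g^*\sh{G},1)=\sh{U}(\sh{G},\gamma^{-1})$. This completes the proof of (3).
\end{proof}

\begin{rem}
If $p$ is invertible in $\Lambda$, the element $\ncL_G(X/\FF,\sh{F})$ involves no choices, and in the setting of \cite{W1} it is the element defined there. In general the construction determines the class of $u$ only in the $\KTh_1$-groups of the finite quotients of $\Lambda[[G]]$.
\end{rem}

We turn to the converse.

\begin{lem}\label{lem:descent}
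Let $\Lambda=\Int_\ell$ and suppose that $\FF_\infty$ contains the $\Int_\ell$-extension of $\FF$. If $\RGc(X,f_!f^*\sh{F})$ is finite and $S$-torsion, there is a $c$ with the following property. Let $V$ be an $\FF_\ell$-representation of $G$ such that the Frobenius of some finite subextension $\FF'$ of $\FF_\infty$ acts trivially on $\HF^*_c(\ol{X},V(\sh{F}))$. Then $b_c(\ol{X},V(\sh{F}))\leq c\dim V$.
\end{lem}
\begin{proof}
Let $Q$ be a model, let $c$ be as in Lemma~\ref{lem:torsion}, and put $m=[\FF':\FF]$. Multiplication by $\gamma^m-1$ is injective on $\FF_\ell[[\Gamma]]$. Indeed, let $\Gamma_0\subset\Gamma^m$ be open. An element of the kernel has $\Gamma_0$-invariant image in $\FF_\ell[\Gamma/\Gamma_0^\ell]$, and so its image in $\FF_\ell[\Gamma/\Gamma_0]$ is zero. By \eqref{eq:diagonal} and \eqref{eq:shapiro}, the complex $\RGc(X\otimes\FF',V(\sh{F}))$ is therefore the cone of an endomorphism of $V_G\otimes Q$. Hence
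$$2b_c(\ol{X},V(\sh{F}))=b_c(X\otimes\FF',V(\sh{F}))\leq2c\dim V.\qedhere$$
\end{proof}

\begin{thm}\label{thm:converse}
Fix a prime $\ell\neq p$. The following are equivalent.
\begin{enumerate}
\item $Y$ has bounded ramification.
\item The conclusions of Theorem~\ref{thm:main} hold for all profinite rings $\Lambda$ and all moderate $\sh{F}$.
\item For every flat constructible $\Int_\ell$-sheaf $\sh{F}$, the limit of $\RGc(\ol{X},f_!f^*\sh{F})$ is perfect over $\Int_\ell[[G]]$.
\end{enumerate}
If $\FF_\infty=\ol{\FF}$, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item For every flat constructible $\Int_\ell$-sheaf $\sh{F}$, the limit of $\RGc(X,f_!f^*\sh{F})$ is perfect over $\Int_\ell[[G]]$ and over $\Int_\ell[[H]]$.
\end{enumerate}
\end{thm}
\begin{proof}
We have proved that (1) implies (2), and (2) contains (3) and (4). Assume (3) or (4). The cohomology at all finite levels vanishes above degree $2\dim X+1$, so the system in question is finite by Proposition~\ref{prop:criterion}. By that proposition in case (3), and by Lemma~\ref{lem:descent} in case (4), the estimate
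\begin{equation}\label{eq:test}
b_c(\ol{X},R_U\otimes\sh{T})=O(\rk R_U)
\end{equation}
holds whenever $\sh{T}=\sh{F}/\ell$ for a flat constructible $\Int_\ell$-sheaf $\sh{F}$ on $X$. By Theorem~\ref{thm:lower} it remains to extend it to all constructible $\FF_\ell$-sheaves $\sh{T}$ on $\ol{X}$.

Such a sheaf descends to some $X\otimes\FF'$, and it is a direct summand of the pullback of its direct image on $X$. So we may assume that it comes from $X$. By d\'evissage we may assume that it is a local system on a connected stratum, extended by zero. Write its stalk as a quotient of a free module over the $\Int_\ell$-group ring of its monodromy group. This gives a resolution $0\to\sh{F}_1\to\sh{F}_0\to\sh{T}\to0$ by flat constructible $\Int_\ell$-sheaves, and so an exact sequence
$$0\to\sh{T}\to\sh{F}_1/\ell\to\sh{F}_0/\ell\to\sh{T}\to0.$$
With $h^i(\cdot)=\dim\HF^i_c(\ol{X},R_U\otimes\cdot)$ we obtain
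$$h^i(\sh{T})\leq h^i(\sh{F}_0/\ell)+h^{i+1}(\sh{F}_1/\ell)+h^{i+2}(\sh{T}).$$
Since $h^i=0$ for $i>2\dim X$, descending induction proves \eqref{eq:test}.
\end{proof}

For a quotient $G$ of the fundamental group we have $f_!f^*\sh{F}=\sh{M}(G)\otimes\sh{F}$. So Theorem~\ref{thm:A} follows from Proposition~\ref{prop:growth} and Theorem~\ref{thm:main} with $\Lambda=\Int_\ell$, and Theorem~\ref{thm:B} follows from Theorem~\ref{thm:converse}.

\section*{Appendix}

We show that the hypotheses of Section~\ref{sec:IMC} cannot be dropped. First, the $S$-torsion property can fail for constant coefficients and $\Gamma\cong\Int_\ell$, also at $\ell=p$.

\begin{propa}
Let $\ell=p$ or $\ell\mid q-1$. Let $G$ be the fundamental group of $X=\Aff^1_\FF$ and let $\FF_\infty$ be the $\Int_\ell$-extension of $\FF$. Then $\RGc(X,\sh{M}(G))$ is not a perfect $S$-torsion complex.
\end{propa}
\begin{proof}
Consider the curves
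$$Z_j\colon\ y^p-y=x^{\ell^j}\quad(\ell\neq p),\qquad Z_j\colon\ y+y^{-p}=x^{q^{p^j}}-x\quad(\ell=p).$$
They are finite \'etale of degree at most $p+1$ over the $x$-line. Let $B$ be the $y$-line with $\FF_p$, respectively $0$, removed. Over $B$, the curve $Z_j$ is a torsor under a group scheme of $\ell$-power order, which becomes constant over a finite subextension $\FF'$ of $\FF_\infty$. So the direct image of $\FF_\ell$ on $B\otimes\FF'$ is a successive extension of constant sheaves. The rest of $Z_j$ consists of at most $p$ rational points.

Frobenius acts trivially on $\HF^*_c(\ol{B},\FF_\ell)$, and the Euler characteristic is $1-p$, respectively $-1$. Hence $b_c(\ol{Z}_j,\FF_\ell)$ tends to infinity. Moreover, the Frobenius of $\FF'$ acts unipotently on $\HF^*_c(\ol{Z}_j,\FF_\ell)$, and so trivially once $\FF'$ is enlarged inside $\FF_\infty$. The permutation representations of the coverings $Z_j\to X$ thus violate the conclusion of Lemma~\ref{lem:descent}.
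\end{proof}

Next, the condition $\FF_\infty=\ol{\FF}$ in Theorem~\ref{thm:converse} is needed.

\begin{propa}
Let $\ell\neq p$ and let $\FF_\infty$ be the $\Int_\ell$-extension of $\FF_p$. There is a covering of $X=\Aff^1_{\FF_p}$ with unbounded ramification that satisfies (4) of Theorem~\ref{thm:converse}.
\end{propa}
\begin{proof}
Let $m$ run through the primes different from $p$ and $\ell$. Let $Y\to\ol{X}$ be the composite of the coverings $y^p-y=ax^m$, where $a\in\FF_{p^m}$ has trace zero. It is Galois over $X$, with unbounded ramification, and $G$ is the semidirect product of an abelian pro-$p$-group and $\hat{\Int}$. Each $a\neq0$ has exactly $m$ conjugates. So the character $\chi=\sh{N}(\sum_{m\in J}a_mx^m)$, with all $a_m\neq0$, has $m_J=\prod_{m\in J}m$ conjugates, and its Swan conductor is at most $m_J$.

Let $G'\supset H$ be open with fixed field $\FF'$. By Clifford theory, after extension of scalars an absolutely simple representation $V$ of $G'$ in characteristic $\ell$ has dimension $m_J$ and is induced from an extension of such a $\chi$ to $X\otimes\FF'\FF_{p^{m_J}}$. Hence
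$$b_c(X\otimes\FF',V(\sh{F}))\leq2b_c(\ol{X},\chi\otimes\sh{F})\leq c\,m_J=c\dim V$$
by the Grothendieck--Ogg--Shafarevich formula, with $c$ depending only on $\sh{F}$. The bound passes to all $V$ through composition series. Now apply Proposition~\ref{prop:criterion}, formula \eqref{eq:limit} and Lemma~\ref{lem:torsion}.
\end{proof}

Finally, the converse fails at $p$, even if one disregards normal pro-$p$-subgroups. Let $k=\ol{\FF}_p$. From now on, all coefficient fields are finite subfields of $k$. By Lemma~\ref{lem:coherent}, a local system on a smooth affine curve has compactly supported cohomology only in degree one, so $b_c$ is additive in exact sequences.

\begin{lema}\label{lem:kummer}
Let $W$ be a local system on a smooth connected affine curve $U$ over $k$, and let $h_1,\dots,h_r$ be units on $U$. There is a $c$ with the following property. If $N\neq p$ is a prime and the order of $p$ modulo $N$ exceeds $c\sqrt{N}$, then
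$$b_c(U,W\otimes\chi)\leq b_c(U,W)$$
for every character $\chi$ of the covering obtained by extracting $N$-th roots of the $h_i$.
\end{lema}
\begin{proof}
Let $\varrho=|\kappa|$, and let $(E,\varphi)$ be the Frobenius module of $W$. For $\delta\in\{0,\dots,\varrho-1\}^r$ put $\varphi_\delta=h^\delta\varphi$. Choose an extension $\ol{E}$ to the smooth compactification that is small for all $\varphi_\delta$, and an integer $b>\dim\HF^1(\ol{E})$. If $\delta\in\{0,\varrho-1\}^r$, then $\varphi_\delta=g^{-1}\varphi g$ for a unit $g$. In this case $\varphi_\delta^b$ has rank $b_c(U,W)$ on $\HF^1(\ol{E})$, by Lemma~\ref{lem:coherent}.

The character $\chi$ is given by some $\alpha\in\{0,\dots,N-1\}^r$. For any $m$ with $N\mid\varrho^m-1$, write $n=(\varrho^m-1)\alpha/N=\sum_{j<m}\delta_j\varrho^j$. Over the field with $\varrho^m$ elements, the Frobenius module of $W\otimes\chi$ is $E$ with the operator
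$$h^n\varphi^m=\varphi_{\delta_0}\varphi_{\delta_1}\cdots\varphi_{\delta_{m-1}}.$$
By Lemma~\ref{lem:coherent} it suffices to find, for some $m$, a run of $b$ equal digits $\delta_j$ in $\{0,\varrho-1\}^r$. The $\delta_j$ are the digits of the periodic expansion of $\alpha/N$ in base $\varrho$. So we need an element $t$ of the subgroup $T\subset\FF_N^\times$ generated by $\varrho$ such that every $t\alpha_i/N$ is at distance less than $\varrho^{-b}$ from an integer.

By the box principle there is a set $A\subset\FF_N$ with $|A|\geq N\varrho^{-br}$ such that the points $x\alpha/N\bmod\Int^r$, $x\in A$, lie in one half-open cube of side $\varrho^{-b}$. Any $t\in T\cap(A-A)$ will do. By the usual Gauss sum estimate, the sum of a nontrivial additive character over $T$ has absolute value at most $\sqrt{N}$. Fourier inversion and Parseval's identity then show that the number of pairs in $A^2$ with difference in $T$ is at least $|A|^2|T|/N-|A|\sqrt{N}$. This is positive if $|T|>\varrho^{br}\sqrt{N}$. So $c=[\kappa:\FF_p]\varrho^{br}$ works.
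\end{proof}

For each $c$ there are infinitely many such primes $N$. Indeed, by a theorem of Erd\H{o}s and Murty \cite{EM}, for any function $\epsilon(N)\to0$ the order of $p$ modulo $N$ is at least $N^{1/2+\epsilon(N)}$ for a set of primes of density one.

\begin{propa}
There is a covering $(Y\to\Gm,G)$ over $\FF_p$, with $\FF_\infty=k$, such that
\begin{enumerate}
\item no quotient of $G$ by a closed normal pro-$p$-subgroup has bounded ramification,
\item $(Y,\sh{F})$ has linear growth for every adic $\Int_p$-algebra $\Lambda$ and every $\sh{F}$, so that the conclusions of Theorem~\ref{thm:main} hold.
\end{enumerate}
\end{propa}
\begin{proof}
Choose integers $0<s_1<s_2<\cdots$ prime to $p$, and let $Z_i$ be the covering $y^p-y=x^{s_i}$ of $\Gm\otimes k$. Let $N_i>\max(p,s_i)$ be distinct primes, to be specified below. The functions $y+a$, $a\in\FF_p$, are units on $Z_i$. Their zeros above $x=0$ show that they are independent modulo $N_i$-th powers. Extracting their $N_i$-th roots gives a Galois covering of $\Gm\otimes k$ with group $H_i=(\Int/N_i\Int)^p\rtimes\Int/p\Int$. Let $Y$ be the composite of these coverings. It is Galois over $\Gm$. Since the $Z_i$ are linearly disjoint and the $N_i$ distinct, a comparison of orders gives $H=\prod_iH_i$.

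Let $\chi$ be a character of $(\Int/N_i\Int)^p$. If $\chi$ is not invariant under $\Int/p\Int$, the induced representation of $H_i$ is simple, and $I_\infty^{s_i}$ permutes its $p$ eigenlines nontrivially. This proves (1), since normal pro-$p$-subgroups of $H$ act trivially on simple representations. If $\chi$ is invariant, the induced representation has $p$ isomorphic composition factors. Every absolutely simple representation $V_i$ of $H_i$ arises in one of these two ways.

For a nonzero local system $W$ on an open subset $U$ of $\Gm\otimes k$, put $\beta(W)=b_c(U,W)/\rk W$. By additivity,
$$\beta(V_i\otimes W)=\frac{b_c(Z_i|_U,\chi\otimes W)}{p\rk W},\qquad\beta(W)=\frac{b_c(Z_i|_U,W)}{p\rk W}.$$
There are only countably many $W$; enumerate them as $W_1,W_2,\dots$. Using Lemma~\ref{lem:kummer}, choose $N_i$ inductively such that $\beta(V_i\otimes W)\leq\beta(W)$ for all $V_i$ and for the finitely many $W=V_1\otimes\cdots\otimes V_{i-1}\otimes W_j$ with $j\leq i$.

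After extension of scalars, every absolutely simple representation of $H$ has the form $V=V_1\otimes\cdots\otimes V_n$, where $n$ may be taken as large as we like. Removing one factor at a time, we find
$$\beta(V\otimes W_j)\leq\beta(V_1\otimes\cdots\otimes V_{j-1}\otimes W_j).$$
For fixed $j$ the right-hand side takes finitely many values. An adic ring has only finitely many simple modules. So (2) follows as in the proof of Proposition~\ref{prop:growth}, with this bound in place of Theorem~\ref{thm:upper} on the open stratum.
\end{proof}

\end{document}
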